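\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\up}[1]{{{}^{#1}\!}}
\newcommand{\ov}{\overline}
\newcommand{\shift}{{\sf\Sigma}}
\newcommand{\dd}{\partial}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bsf}{{\boldsymbol f}}
\newcommand{\bsv}{{\boldsymbol v}}
\newcommand{\bsw}{{\boldsymbol w}}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\bsy}{{\boldsymbol y}}
\newcommand{\bsz}{{\boldsymbol z}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\cxy}{\operatorname{cx}}
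\newcommand{\curv}{\operatorname{curv}}
\newcommand{\injcurv}{\operatorname{inj\,curv}}
\newcommand{\fd}{\operatorname{flat\,dim}}
\newcommand{\id}{\operatorname{inj\,dim}}
\newcommand{\kos}[1]{\operatorname{K}[#1]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Socles and contracting endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the criteria of Avramov, Iyengar, and
Miller for a local ring with a contracting endomorphism to be regular or
complete intersection. One socle element and an induction on length bound
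the Poincar\'e series of the residue field in terms of a power of that of
the endomorphism. Finite injective dimension is converted to finite flat
dimension by squaring the endomorphism. The complexity of the Frobenius
map of a complete intersection is read off from a projection of a Tate
resolution onto a Koszul complex.
\end{abstract}

\maketitle

\section*{Introduction}

The Frobenius endomorphism of a local ring of prime characteristic detects
singularities. Kunz \cite{Ku} proved that it is flat precisely when the
ring is regular, and Rodicio \cite{Ro} that finite flat dimension suffices.
The theory of homology over local homomorphisms, built by Avramov, Iyengar,
and Miller \cite{AIM}, culminates in an extension of these results to every
contracting endomorphism $\phi$ of a local ring $(R,\fm,k)$. They prove
that the Betti numbers of $R$ over $\phi$ have the same exponential rate of
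growth as those of $k$ over $R$; that $R$ is regular if and only if $\phi$
has finite flat or injective dimension; and that $R$ is complete
intersection if and only if the Betti numbers over $\phi$ grow at most
polynomially. The precise statements are
\cite[(12.1.5), (13.3), (13.4)]{AIM}. Our purpose is to prove all three, in
full, by elementary means.

The original argument has two stages. A theorem of Serre is used to replace
the Koszul complex of $R$, in the derived category, by a complex annihilated
by a power of $\fm$, so that a K\"unneth formula computes homology over high
powers of $\phi$. A spectral sequence for compositions then leads back to
$\phi$. Injective dimension is handled through Cohen factorizations and a
theorem of Peskine and Szpiro. Avramov, Hochster, Iyengar, and Yao
\cite{AHIY} gave a more direct account of the same two stages, in which
injective invariants are treated by Matlis duality and iterated derived
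tensor products. They also allow coefficients in any homologically finite
complex; that generalization is not reproved here.

We keep from these papers the idea of iterating $\phi$, but use none of the
tools just listed. Homology over powers of $\phi$ need not be computed.
Instead, we repeatedly apply to the minimal resolution of $k$ the operation
that defines Betti numbers over $\phi$, and estimate the homology of the
resulting explicit free complex. A socle element gives a lower bound and an
induction on length gives an upper one. Together they yield a coefficientwise
inequality
\[
t^{je}\cdot P^R_k(t)\preccurlyeq(1+t)^{\operatorname{depth}R}\cdot
P^\phi_R(t)^j\quad\text{for}\quad j\gg0\,,
\]
where $e=\edim(R/\phi(\fm)R)$. It is proved in Section \ref{Contractions},
after Section \ref{Complexes} has set up the definitions.

The lower bound has a history. Reducing a highly twisted minimal resolution
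modulo a maximal regular sequence is Herzog's method \cite[(3.1)]{He}; it was
applied to flat contractions by Bruns and Gubeladze \cite[Lemma 3]{BG}, see
also \cite{MMS}. Koh and Lee \cite{KL} produce homology classes from socles,
and \cite[(11.6), (11.7)]{AIM} turn their idea into estimates for Betti
numbers, although these play no part there in the proofs of the criteria.
Lemma \eqref{socle} below is a variant of those estimates. For the single
implication from finite flat dimension to regularity short proofs were
already available, see \cite[(2.6)]{KL} and \cite{Mj}; the gain lies in the
statements on growth and on injective dimension.

Section \ref{Regular} deals with regularity. The point is that if $\phi$ has
finite injective dimension, then $\phi^2$ has finite flat dimension, for a
formal reason. Section \ref{CI} deals with complete intersections. The exact
complexity of the Frobenius map, obtained in \cite{AIM} from a Cohen
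factorization and several change of rings theorems, comes here from one chain
map.

No result of \cite{AIM} or \cite{AHIY} enters the proofs. Beyond textbook
material we use two facts about the resolution of $k$, due to Tate and to
Avramov. Neither involves an endomorphism, both are needed in the earlier
proofs as well, and they appear only in Section \ref{CI}.

\section*{Notation}

Let $(R,\fm,k)$ be a commutative noetherian local ring and let
$\phi\colon R\to R$ be a ring homomorphism with $\phi(\fm)\subseteq\fm$.
It is a \emph{contraction} if the sequence $(\phi^i(r))_{i\ge1}$ tends
$\fm$-adically to $0$ for every $r\in\fm$. As $\fm$ is finitely generated,
this means that each power of $\fm$ contains $\phi^j(\fm)$ for $j\gg0$.
Powers of contractions are contractions.

We write $\up{\phi}M$ for a module or complex $M$ on which $R$ acts through
$\phi$. Unmarked tensor products are over $R$, length is denoted by $\ell$,
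the shift by $\shift$, and the Koszul complex on a sequence $\bsv$ in $R$ by
$\kos\bsv$. We set $\codim R=\edim R-\dim R$.

\section{Complexes}
\label{Complexes}

A \emph{free complex} is a complex $X$ of finite free $R$-modules with
$X_n=0$ for $n\ll0$. The letter $F$ is reserved for a minimal free
resolution of $k$.

\begin{chunk}
\label{split}
If $X$ is a free complex with $\HH_n(X)=0$ for $n<i$, then $X$ is the direct
sum of a contractible complex and a free complex that is zero in degrees
less than $i$.

Indeed, starting from the lowest degree one splits off, one at a time, the
surjections $X_{n+1}\to X_n$ for $n<i$.
\end{chunk}

\begin{chunk}
\label{lengths}
When the modules $\HH_n(X)$ have finite length and vanish for $n\ll0$ we set
\[
h(X)=\sum_{n}\ell\HH_n(X)\,t^n\,.
\]
Series are compared coefficient by coefficient, using the symbol
$\preccurlyeq$. If $0\to X'\to X\to X''\to0$ is an exact sequence of
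complexes and two of the three series are defined, then the homology exact
sequence shows that so is the third, and that
\[
h(X)\preccurlyeq h(X')+h(X'')
\qquad\text{and}\qquad
h(X'')\preccurlyeq h(X)+t\,h(X')\,.
\]
\end{chunk}

\begin{chunk}
\label{twist}
For a free complex $X$, let $\phi^*X$ be its base change along $\phi$: the
free complex obtained by applying $\phi$ to the entries of the matrices of
$\dd^X$. The functor $\phi^*$ preserves homotopies, tensor products, and
short exact sequences of free complexes, and $\phi^*\kos\bsv=\kos{\phi(\bsv)}$.
For each bounded complex $L$ one has
\[
\Tor^R_n(k,\up\phi L)=\HH_n(L\otimes\phi^*F)\,.
\]
This module is annihilated by $\phi(\fm)$, because multiplication by an
element of $\fm$ is homotopic to zero on $F$.
\end{chunk}

\begin{chunk}
\label{betti}
Let $\bsx=x_1,\dots,x_e$ be elements whose images minimally generate
$\fm/\phi(\fm)R$. Define a functor on free complexes by
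\[
TX=K\otimes\phi^*X\qquad\text{where}\qquad K=\kos\bsx\,.
\]
The finite module $\HH_n(TF)$ is annihilated by $\bsx$ and by $\phi(\fm)$, so
it is a $k$-vector space. Its rank is the $n$th \emph{Betti number}
$\beta^\phi_n(R)$ of $R$ over $\phi$, as defined in \cite[\S4]{AIM}. The
\emph{Poincar\'e series} of $R$ over $\phi$ and of $k$ over $R$ are
\[
P^\phi_R(t)=h(TF)
\qquad\text{and}\qquad
P^R_k(t)=\sum_{n\ge0}(\rank F_n)\,t^n\,.
\]
The $n$th \emph{Bass number} $\mu^n_\phi(R)$ is the length of
\[
\Ext^{n-e}_R(k,\up\phi K)=\HH^{n-e}\Hom_R(\phi^*F,K)\,.
\]
Our arguments apply to every choice of $\bsx$, so we do not need to know that
these numbers are independent of it.
\end{chunk}

\begin{chunk}
\label{growth}
Let $a(t)=\sum a_nt^n$ have non-negative integer coefficients. Its
\emph{curvature} is $\limsup_n\sqrt[n]{a_n}$, the reciprocal of its radius of
convergence. Its \emph{complexity} is the infimum of the integers $d\ge0$
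with $a_n=O(n^{d-1})$. Both are monotone with respect to $\preccurlyeq$, and
neither changes when $a(t)$ is multiplied by a non-zero polynomial with
non-negative integer coefficients.

For $P^\phi_R(t)$ these invariants are denoted $\curv_\phi R$ and
$\cxy_\phi R$, and for $P^R_k(t)$ they are denoted $\curv_Rk$ and $\cxy_Rk$.
The curvature of $\sum\mu^n_\phi(R)\,t^n$ is $\injcurv_\phi R$.
\end{chunk}

\section{Contractions}
\label{Contractions}

Fix a maximal $R$-regular sequence $\bsy=y_1,\dots,y_g$ in $\fm$ and set
$\ov R=R/(\bsy)$. The socle $\Soc\ov R=(0:_{\ov R}\fm)$ is not zero, so by
Krull's Intersection Theorem it is not contained in $\fm^a\ov R$ for some
$a$. Thus, when $\phi$ is a contraction the hypothesis in part (2) below is
satisfied by all large $j$.

\begin{theorem}
\label{main}
The Poincar\'e series of $R$ over $\phi$ has the following properties.
\begin{enumerate}[\quad\rm(1)]
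\item
There is a polynomial $b(t)$ with non-negative integer coefficients such that
\[
P^\phi_R(t)\preccurlyeq b(t)\cdot P^R_k(t)\,.
\]
\item
If $j\ge1$ satisfies $\Soc\ov R\nsubseteq\phi^j(\fm)\ov R$, then
\[
t^{je}\cdot P^R_k(t)\preccurlyeq(1+t)^g\cdot P^\phi_R(t)^j\,.
\]
\end{enumerate}
\end{theorem}

Part (2) results from estimating $h(T^jF)$ on both sides. The estimate from
above says that each copy of $k$ in the homology of $X$ contributes at most
one copy of $\HH(TF)$ to the homology of $TX$. It takes the place of the
spectral sequences in \cite[(9.1.3)]{AIM} and \cite[(3.3)]{AHIY}.

\begin{lemma}
\label{count}
If $X$ is a free complex whose homology modules have finite length, then so
is $TX$, and
\[
h(TX)\preccurlyeq h(X)\cdot h(TF)\,.
\]
\end{lemma}

\begin{proof}
Fix $n$. We prove, by induction on $\lambda=\sum_{p\le n}\ell\HH_p(X)$, that
\[
\ell\HH_n(TX)\le\sum_{p\le n}\ell\HH_p(X)\cdot\ell\HH_{n-p}(TF)\,.
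\]
Neither side changes when a contractible summand of $X$ is removed. If
$\lambda=0$, then by \eqref{split} we may assume $X$ is zero in degrees
$\le n$. The same then holds for $TX$, whence $\HH_n(TX)=0$.

If $\lambda>0$, let $i\le n$ be the least integer with $\HH_i(X)\ne0$. By
\eqref{split} we may assume $X$ is zero in degrees less than $i$. Choose a
surjection $\HH_i(X)\to k$ and lift it to a chain map
$\alpha\colon X\to\shift^iF$. The free complex
$X'=\shift^{-1}\operatorname{cone}(\alpha)$ appears in an exact sequence
\[
0\lra\shift^{i-1}F\lra X'\lra X\lra0
\]
whose connecting map is $\pm\HH(\alpha)$. Hence
$\ell\HH_i(X')=\ell\HH_i(X)-1$, and $\HH_p(X')\cong\HH_p(X)$ for $p\ne i$.
The sequence splits in each degree, so it stays exact under $T$ and yields
\[
\ell\HH_n(TX)\le\ell\HH_n(TX')+\ell\HH_{n-i}(TF)\,.
\]
Now apply the induction hypothesis to $X'$.
\end{proof}

For the estimate from below we put a socle element in the top degree of a
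Koszul complex; compare \cite[(1.2)]{KL} and \cite[(11.6)]{AIM}.

\begin{lemma}
\label{socle}
Let $I\subseteq\fm$ be an ideal with $\Soc\ov R\nsubseteq I\ov R$, let $G$ be
a free complex with $\dd(G)\subseteq IG$, and let $L$ be the Koszul complex on
$u$ elements of $\fm$. If the homology modules of $X=L\otimes G$ have finite
length, then
\[
t^u\cdot\sum_n(\rank G_n)\,t^n\preccurlyeq h(X/\bsy X)
\preccurlyeq(1+t)^g\cdot h(X)\,.
\]
\end{lemma}

\begin{proof}
Set $X^{(i)}=X/(y_1,\dots,y_i)X$. The inequality on the right comes from
\eqref{lengths}, applied for $i=1,\dots,g$ to the exact sequences
\[
0\lra X^{(i-1)}\xra{\ y_i\ }X^{(i-1)}\lra X^{(i)}\lra0\,.
\]

Choose $s\in\Soc\ov R$ outside of $I\ov R$; then $s\ov R\cong k$ and
$s\ov R\cap I\ov R=0$. Since $L_u\cong R$, the submodule
\[
Z=s\cdot(L_u\otimes G_n\otimes\ov R)\subseteq(X/\bsy X)_{u+n}
\]
has length $\rank G_n$. It consists of cycles, as $\dd(X)\subseteq\fm X$. As
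$L_{u+1}=0$, the component in $L_u\otimes G_n\otimes\ov R$ of a boundary comes
from $\dd^G$ alone, so its coordinates lie in $I\ov R$. Thus $Z$ contains no
non-zero boundary, and so embeds into $\HH_{u+n}(X/\bsy X)$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\eqref{main}}]
(2) By \eqref{twist} one has $T^jF\cong L\otimes G$, where
\[
L=\kos{\bsx,\phi(\bsx),\dots,\phi^{j-1}(\bsx)}
\qquad\text{and}\qquad
G=(\phi^j)^*F\,.
\]
Repeated use of Lemma \eqref{count} gives $h(T^jF)\preccurlyeq P^\phi_R(t)^j$.
Lemma \eqref{socle}, with $I=\phi^j(\fm)R$ and $u=je$, gives
$t^{je}P^R_k(t)\preccurlyeq(1+t)^g\,h(T^jF)$.

(1) Let $\bsv=v_1,\dots,v_r$ generate $\fm$ and set
$K'=\kos{\phi(\bsv),\bsx}$. The elements $\phi(\bsv),\bsx$ generate $\fm$, so
$b(t)=h(K')$ is a polynomial. We claim
\[
(1+t)^r\cdot P^\phi_R(t)=h(K'\otimes\phi^*F)\preccurlyeq b(t)\cdot P^R_k(t)\,.
\]
Indeed, $K'\otimes\phi^*F$ is obtained from $K\otimes\phi^*F$ by forming
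successively the mapping cones of multiplication by
$\phi(v_1),\dots,\phi(v_r)$. These maps are zero in homology by \eqref{twist},
whence the equality. The inequality follows from \eqref{lengths}, since the
$n$th quotient of the filtration $\{K'\otimes(\phi^*F)_{\le n}\}_{n\ge0}$ is a
direct sum of $\rank F_n$ copies of $\shift^nK'$, and the filtration is finite
in each degree.
\end{proof}

The first consequence is \cite[(12.1.5)]{AIM}.

\begin{corollary}
\label{curvature}
Every contraction $\phi$ satisfies $\curv_\phi R=\curv_Rk$.

When $R$ is Gorenstein one also has $\injcurv_\phi R=\curv_Rk$.
\end{corollary}

\begin{proof}
By the theorem, $P^\phi_R(t)$ and $P^R_k(t)$ converge for the same positive
real numbers $t$, so their curvatures are equal.

Assume $R$ is Gorenstein; it suffices to prove
$\mu^{n+g}_\phi(R)=\beta^\phi_n(R)$ for all $n$. The isomorphism
$K\cong\shift^e\Hom_R(K,R)$ gives $\mu^n_\phi(R)=\ell\HH^n\Hom_R(TF,R)$. In a
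minimal injective resolution $0\to R\to E^0\to\cdots\to E^g\to0$ the module
$E^g$ is the injective hull of $k$ and the other $E^p$ have zero socle, see
\cite[(18.8)]{Ma}. The module
\[
\HH^n\Hom_R(TF,E^p)\cong\Hom_R(\HH_n(TF),E^p)
\]
is therefore zero for $p<g$, and has length $\beta_n^\phi(R)$ for $p=g$.
Connecting maps now yield $\HH^{n+g}\Hom_R(TF,R)\cong\HH^n\Hom_R(TF,E^g)$.
\end{proof}

The exponent in Theorem (\ref{main}.2) cannot be lowered in general.

\begin{example}
Set $R=k[z_1,\dots,z_r]/(z_1^2,\dots,z_r^2)$ and define a $k$-algebra
endomorphism by $\phi(z_1)=0$ and $\phi(z_i)=z_{i-1}$ for $i>1$. As
$\phi^r(\fm)=0$, the theorem applies with $j=r$. One has $\cxy_Rk=r$, and
$\cxy_\phi R=1$ by \cite[(12.1.6)]{AIM}. Thus $P^\phi_R(t)^j$ has complexity
at most $j$, and the inequality fails for $j<r$.
\end{example}

\section{Regular rings}
\label{Regular}

In this section we prove the regularity criterion \cite[(13.3)]{AIM}.

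\begin{theorem}
\label{regular}
When $\phi$ is a contraction the conditions below are equivalent.
\begin{enumerate}[{\quad\rm(i)}]
\item The ring $R$ is regular.
\item $\fd_R\up{\phi^i}R=\dim(R/\phi^i(\fm)R)$ holds for every $i\ge1$.
\item $\fd_R\up{\phi^i}R$ is finite for some $i\ge1$.
\item $\id_R\up{\phi^i}R=\dim R$ holds for every $i\ge1$.
\item $\id_R\up{\phi^i}R$ is finite for some $i\ge1$.
\end{enumerate}
\end{theorem}

In \cite{AIM} the passage from (v) to (iii) keeps $i$ fixed, and goes through
a proof that $R$ is Gorenstein. If one is willing to double $i$, then the
classical evaluation isomorphism \cite[(VI.5.3)]{CE} is enough.

\begin{lemma}
\label{square}
Let $R\to S$ be a homomorphism of commutative rings with $\id_RS=a<\infty$.
Each $S$-module $N$ with $\id_SN<\infty$ satisfies $\fd_RN\le a$.
\end{lemma}

\begin{proof}
Let $M$ be a finite $R$-module and $G$ a resolution of $M$ by finite free
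modules. For an injective $S$-module $J$, the isomorphism
$G\otimes J\cong\Hom_S(\Hom_R(G,S),J)$ yields
\[
\Tor^R_n(M,J)\cong\Hom_S(\Ext^n_R(M,S),J)=0\quad\text{for}\quad n>a\,.
\]
An exact sequence $0\to N\to J\to N'\to0$ thus induces surjections
$\Tor^R_{n+1}(M,N')\to\Tor^R_n(M,N)$ for $n>a$. By induction on $\id_SN$ one
gets $\Tor^R_n(M,N)=0$ for $n>a$.
\end{proof}

To compute the value in (ii) we need a standard fact, see
\cite[(II.57)]{An}.

\begin{chunk}
\label{flat}
One has $\fd_R\up\phi R=\sup\{n\mid\HH_n(\phi^*F)\ne0\}$.

Indeed, fix $n$ and set $U(M)=\Tor^R_n(M,\up\phi R)$. We show that $U(k)=0$
implies $U(M)=0$ for every finite module $M$. If not, then in view of prime
filtrations there is a prime ideal $\fp$ maximal with $U(R/\fp)\ne0$. Pick
$r\in\fm\smallsetminus\fp$. Maximality gives $U(R/(\fp,r))=0$, so
$U(R/\fp)=\phi(r)U(R/\fp)$. As $U(R/\fp)$ is finite over the target of $\phi$,
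this contradicts Nakayama's Lemma.
\end{chunk}

\begin{proof}[Proof of Theorem \emph{\eqref{regular}}]
Evidently, (ii) implies (iii) and (iv) implies (v).

(v) $\implies$ (iii). Apply Lemma \eqref{square} to $\phi^i\colon R\to S=R$
and to the $S$-module $N=\up{\phi^i}R$. Restricted to $R$, this module is
$\up{\phi^{2i}}R$, so $\fd_R\up{\phi^{2i}}R$ is finite.

In the remaining implications we replace $\phi$ by $\phi^i$, and so take
$i=1$.

(iii) $\implies$ (i). The complex $\phi^*F$ has bounded homology, hence so does
$K\otimes\phi^*F$; that is, $P^\phi_R(t)$ is a polynomial. By Theorem
(\ref{main}.2) so is $P^R_k(t)$. Thus $k$ has finite projective dimension, and
$R$ is regular, see \cite[(19.2)]{Ma}.

(i) $\implies$ (ii) and (iv). Set $d=\dim R$. One has $F=\kos\bsv$ for a regular
system of parameters $\bsv$, hence $\phi^*F=\kos{\phi(\bsv)}$. From
\eqref{flat}, the depth sensitivity of Koszul complexes, and the
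Cohen--Macaulay property of $R$, see \cite[(16.8), (17.4)]{Ma}, we get
\[
\fd_R\up\phi R=d-\grade(\phi(\fm)R)=\dim(R/\phi(\fm)R)\,.
\]
Finally, $R$ has global dimension $d$ and
$\Ext^d_R(k,\up\phi R)\cong R/\phi(\fm)R\ne0$, so $\id_R\up\phi R=d$.
\end{proof}

\section{Complete intersections}
\label{CI}

Recall that $R$ is \emph{complete intersection} if its completion is the
quotient of a regular local ring by a regular sequence. The kernel of every
surjection from a regular local ring onto the completion is then generated by
a regular sequence, see \cite[(21.2)]{Ma}. Our last result is
\cite[(13.4)]{AIM}.

\begin{theorem}
\label{ci}
When $\phi$ is a contraction the conditions below are equivalent.
\begin{enumerate}[{\quad\rm(i)}]
\item The ring $R$ is complete intersection.
\item $\cxy_{\phi^i}R\le\codim R$ holds for every $i\ge1$.
\item $\cxy_{\phi^i}R$ is finite for some $i\ge1$.
\item $\curv_{\phi^i}R\le1$ holds for some $i\ge1$.
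\end{enumerate}
If $\phi$ is the Frobenius map of a ring of prime characteristic, then one can
add
\begin{enumerate}[{\quad\rm(i)}]
\item[\rm(ii)$'$] $\cxy_{\phi^i}R=\codim R$ holds for every $i\ge1$.
\end{enumerate}
\end{theorem}

We first state the two facts about residue fields announced in the
introduction.

\begin{chunk}
\label{tate}
Let $Q$ be a regular local ring with regular system of parameters
$\bsz=z_1,\dots,z_r$, and let $\bsw=w_1,\dots,w_c$ be a regular sequence,
written as $w_j=\sum_i a_{ij}z_i$. Tate \cite[Theorem 4]{Ta} proves that the
residue field has a free resolution over $Q/(\bsw)$ of the form
\[
\big(Q/(\bsw)\big)\big\langle X_1,\dots,X_r;\,Y_1,\dots,Y_c\ \big|\
\dd X_i=z_i\,,\ \dd Y_j=\textstyle\sum_ia_{ij}X_i\big\rangle\,,
\]
with exterior variables $X_i$ of degree $1$ and divided power variables $Y_j$
of degree $2$. It is minimal when no $a_{ij}$ is a unit. Consequently, a
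complete intersection $R$ of codimension $c$ has
$P^R_k(t)=(1+t)^{\dim R}/(1-t)^c$, and hence $\cxy_Rk=c$.
\end{chunk}

\begin{chunk}
\label{avramov}
If $\curv_Rk\le1$, then $R$ is complete intersection; see Avramov
\cite[(8.2.2)]{Av}.
\end{chunk}

\begin{Remark}
Some such input is unavoidable. If $R$ has a coefficient field and $\phi$ is
the composition $R\to k\to R$, then $P^\phi_R(t)=h(K)\cdot P^R_k(t)$, and the
implication (iv) $\implies$ (i) is precisely \eqref{avramov} for $R$.
\end{Remark}

Condition (ii)$'$ requires a lower bound without the exponent $j$. As in
\cite[(12.2.6)]{AIM}, we factor the Frobenius map through the ring defined by
the Frobenius powers of the equations of $R$. Over that ring, the augmentation
of the Koszul complex of $R$ splits after $k$ is replaced by its resolution.
Closely related results on Frobenius pushforwards, in the setting of derived
categories, are proved in \cite{BILMP}.

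\begin{proposition}
\label{frobenius}
Let $R$ be complete intersection of prime characteristic $p$, and let $q>1$ be
a power of $p$. If $\phi(r)=r^q$ for all $r\in R$, then
$P^R_k(t)\preccurlyeq P^\phi_R(t)$.
\end{proposition}

\begin{proof}
Since $\phi(\fm)\subseteq\fm^2$, the sequence $\bsx$ minimally generates $\fm$.
Completion takes $F$ and $TF$ to the corresponding complexes over the
completed ring, and preserves the lengths of their homology modules. By
Cohen's Structure Theorem we may thus assume $R=Q/(\bsf)$, where
$Q=k[[z_1,\dots,z_e]]$, the image of $z_i$ is $x_i$, and
$\bsf=f_1,\dots,f_c$ is a regular sequence. Write $f_j=\sum_ia_{ij}z_i$ and
factor $\phi$ as
\[
R\xra{\ \rho\ }R'=Q/(f_1^q,\dots,f_c^q)\xra{\ \pi\ }R\,,
\]
where $\rho$ is induced by the $q$th power map of $Q$ and $\pi$ is the canonical
surjection.

The sequence $f_1^q,\dots,f_c^q$ is regular, so \eqref{tate} provides a free
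resolution $G$ of $k$ over $R'$ with
\[
\dd X_i=z_i
\qquad\text{and}\qquad
\dd Y_j=f_j^{q-1}\textstyle\sum_ia_{ij}X_i\,.
\]
Identify $K$ with $R\langle X_1,\dots,X_e\mid\dd X_i=x_i\rangle$. Define a map
$G\to K$ by applying $\pi$ to coefficients and sending to zero all basis
monomials that involve some $Y_j$. It is a chain map, because
$\pi(f_j^{q-1})=0$. The composition $G\to K\to k$ is the augmentation of $G$,
so it is a quasi-isomorphism of complexes of $R'$-modules.

Let $\rho^*F$ be the base change of $F$ along $\rho$. It is a free complex over
$R'$, so $-\otimes_{R'}\rho^*F$ preserves quasi-isomorphisms. Hence the
composition
\[
G\otimes_{R'}\rho^*F\lra K\otimes_R\phi^*F\lra k\otimes_R\phi^*F
\]
is bijective in homology, and so the second map, which is $R$-linear, is
surjective in homology. Its source is $TF$, and its target has zero
differential and length $\rank F_n$ in degree $n$.
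\end{proof}

\begin{proof}[Proof of Theorem \emph{\eqref{ci}}]
The implications (ii)$'$ $\implies$ (ii) $\implies$ (iii) $\implies$ (iv) are
immediate from the definitions.

(iv) $\implies$ (i). Corollary \eqref{curvature}, applied to $\phi^i$, gives
$\curv_Rk\le1$; now use \eqref{avramov}.

(i) $\implies$ (ii) and (ii)$'$. Theorem (\ref{main}.1), \eqref{growth}, and
\eqref{tate} yield
\[
\cxy_{\phi^i}R\le\cxy_Rk=\codim R\,.
\]
When $\phi$ is the Frobenius map, Proposition \eqref{frobenius} with $q=p^i$
supplies the opposite inequality.
\end{proof}

\end{document}
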